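# Attracting $C^1$ hydrodynamic manifolds for the BGK and Boltzmann equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an invariant hydrodynamic manifold for the BGK equation with density-dependent collision rate on $\mathbb R^d$, $d\ge2$. It is $C^1$ up to and including the equilibrium, and the flow on it is $C^1$-conjugate to the linear flow. One density chart covers it, and it attracts every small solution exponentially, with asymptotic phase. For $d=1$ no such parametrization exists. The construction also applies to the hard-sphere Boltzmann equation on $\mathbb R^3$.

## 1. Introduction

Let $\phi(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\rho[F]=\int F\,dv$. Consider
$$\partial_tF+v\cdot\nabla_xF=\tau^{-1}\rho[F]^\alpha(\rho[F]\phi-F).$$
Writing $F=\rho_0(\phi+f)$ and rescaling $(t,x)$ gives
$$\partial_tf+v\cdot\nabla_xf=(1+\rho[f])^\alpha(\rho[f]\phi-f).\tag{1}$$
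For wave vectors $|k|<k_c=\sqrt{\pi/2}$, the linearization has an eigenvalue $\lambda(k)\in(-1,0]$ with eigenvector $e(k)=\phi/(1+\lambda(k)+ik\cdot v)$. Fix $0<\kappa<k_c$. A *hydrodynamic manifold* is an invariant manifold tangent to the modes $e(k)$, $|k|<\kappa$. No spectral gap separates these modes from the others.

**Previous results.** The problem of constructing such manifolds is surveyed in [GK]. Exact closures for linear BGK equations are given in [KK]. Classical invariant-manifold theorems such as [CHT] need a spectral gap, and the resonant theory of [KL] is finite-dimensional.

The best nonlinear result I know of is due to Kogelbauer [K, Theorem 1.2]. Let $\Xi$ be the space of continuous functions supported in $|k|\le\kappa$ with $\xi(-k)=\overline{\xi(k)}$, with the supremum norm. For $d\ge3$ and $\alpha\ge0$, he constructs a map $\mathcal W$ on a ball of $\Xi$ such that $t\mapsto\mathcal W(e^{t\lambda}\xi)$ solves (1). It has the following properties.

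- At $0$ it is differentiable as a map into $L^1_k\cap L^2_k$.
- Away from $0$ it is a local $C^1$ embedding into $L^1_k\cap C_0$.
- On a smaller invariant set, which excludes $0$, the density gives local charts, with no uniform chart size.
- The states are positive and dissipate entropy.

Section 10 of [K] leaves open $C^1$ regularity at equilibrium, global density coordinates, attraction of nearby states at any rate, and $d\le2$. It names the Boltzmann equation as the principal longer-term goal.

**New results.** For the same $\kappa$, the same velocity spaces and the same linear reduced dynamics, we construct a parametrization with the following properties.

1. It is a $C^1$ embedding of a whole ball, including $0$, in the stronger norm $L^1_k\cap C_0$.
2. A single density chart covers the whole manifold.
3. Every small solution approaches a unique solution on the manifold at the optimal rate $e^{\lambda(\kappa)t}$. The phase depends $C^1$ on the datum.
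4. This holds for all $d\ge2$ and $\alpha\in\mathbb R$. For $d=1$ and $\alpha\neq0$, no $C^1$ parametrization exists in these norms.
5. The analogues of 1–3, in $L^1_k\cap L^\infty_k$, hold for the hard-sphere Boltzmann equation.

Our manifold need not be the one in [K], and we give no series expansion for it. The restriction $\kappa<k_c$ remains. For the Boltzmann equation the band of slow modes is small, and we do not claim that the states on the manifold are positive.

**Method.** We use the Lyapunov–Perron method. As in Levinson's theorem [Le], integrability in time replaces the spectral gap. The decay $t^{-d/2}$ is not integrable for $d=2$, but the gap closes only on finitely many spheres in frequency space, and this suffices (Lemma 2). We obtain a nested continuum of manifolds, one for each decay rate. The linearizing coordinate at frequency $k$ comes from comparing a solution with its shadow on the manifold of rate $-\lambda(k)$. This is a continuous version of Hartman's linearization of contractions [Ha]. Norms of type $L^1_k\cap L^p_k$ appear in [DSU]. The factor $|k|$ gained from conservation laws is also used in [K].

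## 2. Setting and statements

We work in Fourier variables and omit hats; $\check f$ is the inverse transform. Spaces of functions of $k$ are real Banach spaces of functions with $f(-k)=\overline{f(k)}$. A *solution* satisfies Duhamel's formula for almost every $k$. Consider
$$\partial_tf=Lf+N(f),\qquad (Lf)(k)=L_kf(k).\tag{2}$$
Let $H_+\subset H\subset H_-$ be densely and continuously embedded separable complex Banach spaces with a conjugation. All bounds below are uniform in $k$.

**(H1)** $L_k$ generates a $C_0$-semigroup on $H$, the map $(t,k)\mapsto e^{tL_k}u$ is continuous, and $e^{tL_{-k}}\bar u=\overline{e^{tL_k}u}$. Solutions of $u'=L_ku+F$ satisfy
$$\|u\|_{C([0,1];H)}+\|u\|_{L^2(0,1;H_+)}\le C\big(\|u(0)\|_H+\|F\|_{L^2(0,1;H_-)}\big).$$

**(H2)** For $0<|k|\le k_0$ there are finitely many finite-rank projections $P_j(k)$, measurable in $k$ and bounded from $H_-$ to $H_+$. They commute with the semigroup and satisfy
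$$P_iP_j=0\ \ (i\ne j),\qquad e^{tL_k}P_j=e^{t\lambda_j(|k|)}P_j .$$
Here $\lambda_j\in C^1[0,k_0]$, and $a_j=-\operatorname{Re}\lambda_j$ satisfies $a_j(0)=0$ and $a_j'(s)\asymp s$. Put $P_j=0$ for $|k|>k_0$ and $Q=I-\sum_jP_j$. Then $\|e^{tL_k}Q\|_{H\to H}\le Ce^{-\sigma t}$ for some $\sigma>0$.

**(H3)** $N(f)=\sum_{n\ge2}N_n(f,\dots,f)$, where
$$N_n(f_1,\dots,f_n)(k)=\int_{k_1+\dots+k_n=k}\Gamma_n\big(f_1(k_1),\dots,f_n(k_n)\big).$$
The $\Gamma_n$ are real, symmetric and multilinear, with
$$\|\Gamma_n(u_1,\dots,u_n)\|_{H_-}\le C^n\sum_i\|u_i\|_{H_+}\prod_{l\ne i}\|u_l\|_H .$$

**(H4)** There is a bounded real map $\Pi:H_-\to\mathbb C^m$, the macroscopic fields, such that $\Pi\Gamma_n=0$ and
$$\|P_j(k)F\|_H\le C|k|\,\|F\|_{H_-}\quad\text{if }\Pi F=0.$$
There is a bounded measurable multiplier $R(k):\mathbb C^m\to H$, preserving reality, with $R\,\Pi P_j=P_j$.

Fix $0<\mu<\min(\sigma,\min_ja_j(k_0))$. For $0\le\nu\le\mu$ put
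$$P^\nu(k)=\sum_{j:\,a_j(|k|)<\nu}P_j(k),\qquad Q^\nu=I-P^\nu .$$
Since $P^\nu(k)$ is the Riesz projection of $e^{L_k}$ for $|z|>e^{-\nu}$, it preserves reality.

For $p\in\{8,\infty\}$ let $X_p=(L^1\cap L^p)(\mathbb R^d;H)$, with norm $\|\cdot\|_p$, and let $E^\nu_p=P^\nu X_p$. On $E_p^\nu$ we use the equivalent norm $\|\sum_j|\Pi P_j\xi|\|_{L^p}$, also written $\|\xi\|_p$. It is nonincreasing along the linear flow. Put $X=X_\infty$ and $E=E^\mu_\infty$. Small data in $X$ have global solutions $\Phi^tf_0$; see §3.

A map is $C^{1,\omega}$ if its derivative is bounded and has modulus of continuity $C\omega$, where
$$\omega(s)=\big(\log(2+1/s)\big)^{-1/8}.$$
This class is preserved by composition and by the inverse and implicit function theorems.

**Theorem 1.** *Assume (H1)–(H4) and $d\ge2$. There are open balls $B\subset E$ and $U\subset X$ about $0$, and $C^{1,\omega}$ maps $\mathcal W:B\to X$ and $\mathcal K:U\to B$, such that the following hold with $\mathcal M=\mathcal W(B)$.*

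*(a) $\mathcal W$ is a $C^1$ embedding, $\mathcal W(0)=0$, and $D\mathcal W(0)$ is the inclusion $E\subset X$. Moreover*
$$\Phi^t\mathcal W(\xi)=\mathcal W(e^{tL}\xi)\qquad(\xi\in B,\ t\ge0),$$
*and $\mathcal M\setminus\{0\}$ is a $C^\infty$ submanifold.*

*(b) There is one $C^1$ map $\mathcal C$, defined on an open neighbourhood of $0$ in $E$, such that $f=\mathcal C(P^\mu R\,\Pi f)$ for all $f\in\mathcal M$.*

*(c) For all $f_0\in U$ and $t\ge0$,*
$$\|\Phi^tf_0-\mathcal W(e^{tL}\mathcal K(f_0))\|_\infty\le Ce^{-\mu t}\operatorname{dist}(f_0,\mathcal M).$$
*No element of $B$ other than $\mathcal K(f_0)$ makes the left side $O(e^{-\mu t})$. For each $\mu'>\mu$ there are arbitrarily small $f_0$ for which no element makes it $O(e^{-\mu't})$.*

For (1) we take any of the velocity spaces of [K]:
$$H_\pm=H=\{u:(1+|v|)^2u\in L^q(w\,dv)\},\qquad 1\le q<\infty,$$
where $L^q(w\,dv)$ embeds in $L^1(dv)$ and contains every $(1+|v|)^n\phi$. We put $\mu=-\lambda(\kappa)$ and identify $\xi e$ with $\xi$. Then $E=L^\infty(\{|k|<\kappa\})\supset\Xi$.

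**Theorem 2.** *Consider (1) with $\alpha\in\mathbb R$, $0<\kappa<k_c$ and $d\ge2$.*

*(i) Theorem 1 holds with $\Pi=\rho$. On all of $\mathcal M$, the density obeys the closed equation*
$$\partial_t\rho=-ik\cdot\int v\,\mathcal C(\mathbf 1_{|k|<\kappa}\,\rho)\,dv .$$

*(ii) On $B\cap\Xi$, the map $\mathcal W$ is a $C^1$ embedding into $X\cap C_0(\mathbb R^d;H)$, and $\rho\circ\mathcal W$ is a $C^1$ embedding into $C_0(\mathbb R^d)$.*

*(iii) Each $f=\mathcal W(\xi)$ satisfies $\|\check f(\cdot,v)\|_{L^2_x\cap L^\infty_x}\le C\|\xi\|_\infty\phi(v)$. The distribution $\phi+\check f$ is positive, and its entropy relative to $\phi$ is finite and nonincreasing in time.*

**Theorem 3.** *Consider (1) with $d=1$ and $\alpha\ne0$. There is no $C^1$ map $\mathcal W$ from a ball about $0$ in $\Xi$ to $X$ such that $\mathcal W(0)=0$, $D\mathcal W(0)\xi=\xi e$, and every $t\mapsto\mathcal W(e^{t\lambda}\xi)$ is a solution.*

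**Theorem 4.** *Theorem 1 holds for the hard-sphere Boltzmann equation on $\mathbb R^3$, for all small $\mu>0$. Here $F=\phi+\sqrt\phi\,\check f$, $H=L^2(dv)$, and $\Pi$ gives the mass, momentum and energy densities.*

## 3. The basic estimates

Constants are independent of $\nu\in[0,\mu]$ and of the time interval $J$. Put
$$\gamma(k)=\min(1,|k|^2),\qquad w_\nu(k)=\min\Big(\gamma(k),\ \min_j|a_j(|k|)-\nu|\Big),$$
with $w_\nu=\gamma$ for $|k|>k_0$. For the nondegenerate intervals $J_i=J\cap[i,i+1]$, $i\in\mathbb Z$, let
$$[u]_i(k)=\|u(\cdot,k)\|_{C(J_i;H)\cap L^2(J_i;H_+)},\qquad [F]'_i(k)=\|F(\cdot,k)\|_{L^2(J_i;H_-)}.$$
Define Banach spaces $Y^\nu_p(J)$ and $Z(J)$ by the norms
$$\|u\|_{Y^\nu_p}=\Big\|\sup_i[u]_i+w_\nu\sum_i[u]_i\Big\|_{L^1\cap L^p},\qquad
\|F\|_Z=\Big\|\sup_i[F]'_i+\sqrt\gamma\sum_i[F]'_i\Big\|_{L^1\cap L^\infty}.$$
In $Z$ we also require that $\Pi F=0$ and that $F\in C_0(\mathbb R^d_k;L^2(J_i;H_-))$ for each $i$. By lower semicontinuity, the $L^\infty$ bound then holds at every $k$.

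Time translation changes these norms by a bounded factor. Since $w_0\le w_\nu+\nu$,
$$\|e^{-\nu t}u\|_{Y^0_p(\mathbb R_+)}\le C\|u\|_{Y^\nu_p(\mathbb R_+)}.\tag{3}$$

Let $J$ have endpoints $t_0<t_1$. Terms attached to an infinite endpoint are always omitted. Put $S(t)=e^{t(L+\nu)}$ and
$$\mathcal GF(t)=\int_{t_0}^tS(t-s)Q^\nu F(s)\,ds-\int_t^{t_1}S(t-s)P^\nu F(s)\,ds.$$

**Lemma 1.** *For $u^-\in Q^\nu X_p$ and $u^+\in P^\nu X_p$,*
$$\|S(t-t_0)u^-+S(t-t_1)u^++\mathcal GF\|_{Y^\nu_p}\le C\big(\|u^-\|_p+\|u^+\|_p+\|F\|_Z\big).$$

*Proof.* Each component is propagated in the direction in which it does not grow. By (H2) and (H4), and by (H1) on unit intervals,
$$[P_j\mathcal GF]_i\le C|k|\sum_le^{-|a_j-\nu||i-l|}[F]_l',\qquad
[Q\mathcal GF]_i\le C\sum_le^{-(\sigma-\mu)|i-l|}[F]_l'.$$
For $|k|\le k_0$ we have $|k|\le C\sqrt\gamma$ and $w_\nu\sum_ie^{-|a_j-\nu||i|}\le C$. Everywhere, $w_\nu\le\sqrt\gamma$. This bounds $\mathcal GF$ pointwise in $k$. The homogeneous terms carry the same exponential factors and are bounded in the same way. ∎

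**Lemma 2.** *If $d\ge2$, then*
$$\|N_n(u_1,\dots,u_{n-1},h)\|_Z\le C^n\|h\|_{Y^\nu_8}\prod_l\|u_l\|_{Y^0_8}.$$
*If $d=1$ and $J=[0,T]$ with $T\ge2$, the same holds with $Y_\infty$ in place of $Y_8$ and an extra factor $(\log T)^{n-1}$.*

*Proof.* By (H3) and Minkowski's inequality,
$$[N_n]_i'\le nC^n\,[u_1]_i*\dots*[u_{n-1}]_i*[h]_i .$$
The convolution $N_n$ is $C_0$ in $k$, because two factors are in $L^2_k$ and the rest are in $L^1_k$.

Our norms make sense for sequences of nonnegative functions, and for these $\|\cdot\|_{Y^0_p}\le C\|\cdot\|_Z$. By induction it suffices to treat one convolution $(b_i*h_i)_i$. Put
$$\mathsf b=\sup_i b_i+\gamma\sum_i b_i,\qquad \mathsf h=\sup_i h_i+w_\nu\sum_i h_i,$$
and note that $w_0\asymp\gamma$. Then $\sup_ib_i*h_i\le\mathsf b*\mathsf h$, which is bounded in $L^1\cap L^\infty$ by Young's inequality. Also, with $k'=k-q$,
$$\sqrt{\gamma(k)}\sum_i(b_i*h_i)(k)\le\int \mathsf m(k,q)\,\mathsf b(q)\,\mathsf h(k')\,dq,\qquad
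\mathsf m=\frac{\sqrt{\gamma(k)}}{\max(\gamma(q),w_\nu(k'))}.$$

We have $\mathsf m\le1$ outside the set $\{|q|\le1,\ |k'|\le\max(1,k_0)\}$. On this set $k$ is bounded, so only an $L^\infty_k$ estimate is needed.

Define radii $\kappa_j$ by $a_j(\kappa_j)=\nu$, and let $\delta(k')$ be the distance from $|k'|$ to $\{0\}\cup\{\kappa_j\}_j$. Since $a_j'(s)\asymp s$, we have $w_\nu(k')\ge c|k'|\delta(k')$ on this set. Using $\sqrt{\gamma(k)}\le|q|+|k'|$, we get
$$\mathsf m\le\frac1{|q|}+\frac C{|q|^2+\delta(k')}.\tag{4}$$

Any sphere meets a ball of radius $s$ in area at most $Cs^{d-1}$. In polar coordinates for $k'$, therefore,
$$\int_{s/2<|q|\le s}\frac{dq}{(|q|^2+\delta(k'))^{4/3}}\le Cs^{d-1}\int_{\mathbb R}\frac{dy}{(s^2+|y|)^{4/3}}\le Cs^{d-5/3}.$$
For $d\ge2$ this is summable over dyadic $s\le1$. So the right side of (4) is bounded in $L^{4/3}(\{|q|\le1\})$, uniformly in $k$ and $\nu$. Hölder's inequality gives the bound $C\|\mathsf b\|_{L^8}\|\mathsf h\|_{L^8}$.

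For $d=1$ there are at most $T+1$ indices $i$, so $1/(T+1)$ may be included in the maximum defining $\mathsf m$. On the same set this gives
$$\mathsf m\le \frac{C|q|}{q^2+1/T}+\frac{C}{\delta(k')+1/T}.$$
The right side has $L^1_q$ norm $O(\log T)$. ∎

Let $d\ge2$ until §8. By Lemmas 1 and 2 with $\nu=0$, contraction gives a global solution $\Phi^tf_0$ of (2) for small $f_0\in X$. It depends smoothly on $f_0$, and $\|\Phi^{\cdot}f_0\|_{Y^0_\infty(\mathbb R_+)}\le C\|f_0\|_\infty$.

Call a linear operator $\mathcal B$ *$\epsilon$-small* if it acts at each time separately and
$$\|\mathcal Bh\|_{Z(J')}\le\epsilon\|h\|_{Y^\nu_8(J')}$$
for all $\nu$ and all intervals $J'\subset J$. By Lemma 2, $DN(f)$ is $C\|f\|_{Y_8^0}$-small for small $f$.

**Lemma 3.** *Let $\mathcal B$ be $\epsilon$-small, with $\epsilon$ small.*

*(a) The equation*
$$h=S(t-t_0)u^-+S(t-t_1)u^++\mathcal G\mathcal Bh\tag{5}$$
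*has a unique solution in $Y_8^\nu$, and $\|h\|_{Y^\nu_p}\le C(\|u^-\|_p+\|u^+\|_p)$. Every solution $h\in Y_8^\nu$ of $h'=(L+\nu+\mathcal B)h$ satisfies (5) with $u^-=Q^\nu h(t_0)$ and $u^+=P^\nu h(t_1)$.*

*(b) If $J=\mathbb R_\pm$, then $\|h\|_{Y^\nu_8(|t|\ge T)}\le CT^{-1/8}\|u^\mp\|_\infty$ for $T\ge1$.*

*Proof.* (a) The first assertion follows from Lemma 1 by a Neumann series. The second is Duhamel's formula. At an infinite endpoint the boundary term tends to zero for almost every $k$, since $h(\cdot,k)$ is bounded and $a_j(|k|)\neq\nu$.

(b) Since $s^{d-1}\le Ca_j'(s)$, we have $\int_{|k|\le k_0}e^{-8T|a_j-\nu|}dk\le C/T$. Hence
$$\|S(T)Q^\nu g\|_8+\|S(-T)P^\nu g\|_8\le CT^{-1/8}\|g\|_\infty .$$
Let $y(T)$ be the norm to be estimated. Apply (a) on $\{|t|\ge2T\}$, and compute the datum there by Duhamel's formula from time $\pm T$. This gives
$$y(2T)\le CT^{-1/8}\|u^\mp\|_\infty+C\epsilon\,y(T).$$
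If $C\epsilon\le\frac12$, iteration over dyadic $T$ proves the claim. ∎

## 4. A nested family of invariant graphs

Fix $\chi_0\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$. For small $r>0$ put
$$\chi(f)=\chi_0\Big(r^{-8}\int|\Pi f|^8dk\Big),\qquad \tilde N(f)=\chi(f)N(f).$$
The integral is a continuous polynomial on $X_8$, and Hölder's inequality gives $\|D^i\chi\|\le C_ir^{-i}$. Since $z=R\,\Pi z$ on $E_8^\mu$, there is $C_0$ such that $\chi$ vanishes near every $z\in E^\mu_8$ with $\|z\|_8\ge C_0r$.

Let $M$ be a large constant, fixed before $r$. By Lemma 2 and the product rule, $\tilde N$ is $C^\infty$ from the ball of radius $Mr$ in $Y^0_8(J)$ to $Z(J)$. On this ball,
$$D\tilde N(f)\text{ is }Cr\text{-small},\qquad
\|(D\tilde N(f)-D\tilde N(g))h\|_Z\le C\|f-g\|_{Y^0_8}\|h\|_{Y^\nu_8},\tag{6}$$
with $C$ independent of $r$.

By contraction, each datum of norm at most $3C_0r$ has a forward solution of $f'=Lf+\tilde N(f)$ in this ball, depending smoothly on the datum. Solutions in the ball are unique on any interval. We take $M$ so large that the ball also contains the time translates of these solutions, and we call them all *small solutions*.

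For $z\in E_8^\nu$, the *orbit of $z$ from time $t_0$* equals $e^{(t-t_0)L}z$ up to a switching time $t_*$, and is a small solution afterwards. We admit as $t_*$ any time at which the linear orbit has norm in $(C_0r,3C_0r)$. We also admit $t_*=t_0$ if $\|z\|_8<3C_0r$.

The norm of the linear orbit decreases continuously to $0$, so an admissible time exists. Between two admissible times $\chi$ vanishes along the linear orbit, so the choice does not matter. An admissible time stays admissible for nearby $z$. Thus the orbit depends smoothly on $z$. Its variations solve $h'=(L+\mathcal B)h$, where $\mathcal B=\mathbf 1_{t\ge t_*}D\tilde N(f)$ is $Cr$-small.

A *slow orbit of level $\nu$* is a function on $\mathbb R$ whose restriction to $[-T,\infty)$ is, for all large $T$, the orbit of a point of $E_8^\nu$. This class is invariant under time translation and increases with $\nu$.

**Proposition 4.** *For small $r$, the following holds uniformly in $0<\nu\le\mu$. For each $\xi\in E_8^\nu$ there is a unique slow orbit $f_\xi$ of level $\nu$ with $P^\nu f_\xi(0)=\xi$. The map*
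$$\mathcal F^\nu:E_8^\nu\to Z(\mathbb R_-),\qquad \mathcal F^\nu(\xi)=e^{\nu t}\tilde N(f_\xi),$$
*is $Cr$-Lipschitz, and $C^\infty$ away from $0$. Its restriction to $E^\nu_\infty$ is $C^{1,\omega}$, vanishes with its derivative at $0$, and satisfies*
$$\|\mathcal F^\nu(\xi)\|_{Z(t\le-T)}\le CT^{-1/8}\|\xi\|_\infty .\tag{7}$$

*Proof. Step 1: finite time.* Let $\Theta_T(z)=P^\nu f(0)$, where $f$ is the orbit of $z$ from time $-T$. Solving $D\Theta_T(z)\zeta=\eta$ amounts to solving (5) on $[-T,0]$ with $u^-=0$ and $u^+=\eta$, and then setting $\zeta=e^{\nu T}h(-T)$. So $D\Theta_T$ is invertible everywhere, with $\|D\Theta_T^{-1}\|\le Ce^{\nu T}$.

The Hadamard–Lévy theorem [D, §15] says that a $C^1$ map between Banach spaces whose derivative has a uniformly bounded inverse is a global diffeomorphism. Hence there is a unique orbit $f^T_\xi$ from time $-T$ with $P^\nu f^T_\xi(0)=\xi$, and it is smooth in $\xi$. The derivative of $\xi\mapsto e^{\nu t}\tilde N(f^T_\xi)$ is $\eta\mapsto\mathcal Bh$. So this map is $Cr$-Lipschitz from $E^\nu_8$ to $Z([-T,0])$.

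*Step 2: the orbits stabilize.* Let $\xi\neq0$. We claim that $\|f_\xi^T(-T)\|_8>2C_0r$ for some $T$.

Otherwise every $f=f_\xi^T$ is a small solution, and $\tilde N(f)=\mathcal Bf$ with $\mathcal B=\int_0^1D\tilde N(sf)\,ds$. Apply Lemma 3(a) at a level $\nu'\in(0,\nu)$ to $e^{\nu't}f$ on $[-T,0]$:
$$\|\xi\|_8\le Cre^{-\nu'T}+C\|P^{\nu'}\xi\|_8 .$$
Letting $T\to\infty$ and then $\nu'\to0$ gives $\xi=0$, a contradiction.

For such a $T$, extend $f^T_\xi$ backward by the linear flow. The result is a slow orbit $f_\xi$. By Step 1 it equals $f_\xi^{T'}$ on $[-T',\infty)$ for all $T'\ge T$, and it is unique. For $\xi=0$ the unique slow orbit is $0$.

The same $T$ works for nearby $\xi$, so $\mathcal F^\nu$ is smooth away from $0$. It is globally $Cr$-Lipschitz by Step 1. We also have
$$e^{\nu t}f_\xi=S(t)\xi+\mathcal G\mathcal F^\nu(\xi)\qquad\text{on }\mathbb R_- .\tag{8}$$

*Step 3: regularity at the origin.* Let $\mathcal B_\xi$ be the coefficient in the variational equation along $f_\xi$. For $\xi\ne0$,
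$$D\mathcal F^\nu(\xi)\eta=\mathcal B_\xi h_\xi,\qquad h_\xi=S(t)\eta+\mathcal G\mathcal B_\xi h_\xi\quad\text{on }\mathbb R_-.$$
The expression $\mathcal B_\xi h_\xi$ also makes sense at $\xi=0$, where it vanishes. The identity
$$\mathcal B_\xi h_\xi-\mathcal B_{\xi'}h_{\xi'}=(\mathcal B_\xi-\mathcal B_{\xi'})h_\xi+\mathcal B_{\xi'}\mathcal G(\mathcal B_\xi h_\xi-\mathcal B_{\xi'}h_{\xi'})$$
shows that the left side has $Z$-norm at most $2\|(\mathcal B_\xi-\mathcal B_{\xi'})h_\xi\|_Z$. We split this norm at time $-T$. By Lemma 3(b), the part $t\le-T$ contributes at most $CT^{-1/8}\|\eta\|_\infty$.

For the remaining part, (8) gives
$$\|f_\xi-f_{\xi'}\|_{Y^0_8([-T,0])}\le Ce^{(\mu+1)T}\|\xi-\xi'\|_8 .$$
If $\xi'$ is close to $\xi\neq0$, the two orbits have a common switching time. If $\xi'$ is close to $\xi=0$, both are small on $[-T,0]$. In either case (6) gives
$$\|\mathcal B_\xi-\mathcal B_{\xi'}\|_{Y^\nu_8([-T,0])\to Z([-T,0])}\le Ce^{(\mu+1)T}\|\xi-\xi'\|_8 .$$
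The constant is uniform, so the bound extends along segments to all $\xi,\xi'$. Thus
$$\|\mathcal B_\xi h_\xi-\mathcal B_{\xi'}h_{\xi'}\|_Z\le C\big(T^{-1/8}+e^{(\mu+1)T}\|\xi-\xi'\|_8\big)\|\eta\|_\infty .$$
When $\|\xi-\xi'\|_8$ is small, choose $e^{(\mu+1)T}=\|\xi-\xi'\|_8^{-1/2}$. This gives the modulus $\omega$.

In particular, on $E_\infty^\nu$ the derivative tends to $0$ as $\xi\to0$. Since $\mathcal F^\nu$ is continuous, it is $C^1$ at $0$ too. Finally, (7) follows by integrating the derivative along $s\xi$, $0\le s\le1$, and using Lemma 3(b). ∎

Put $\Psi^\nu(\xi)=Q^\nu f_\xi(0)=(\mathcal G\mathcal F^\nu(\xi))(0)$. By Lemma 1, $\Psi^\nu$ maps into $X$ and has the same regularity as $\mathcal F^\nu$. Its graph $\mathcal M^\nu$ is the union of the slow orbits of level $\nu$. These graphs increase with $\nu$.

## 5. Shadowing at every level

Fix $r$, and take $0<\varepsilon\ll\varepsilon_0\ll r$.

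**Proposition 5.** *Let $\|f_0\|_\infty<\varepsilon$ and $f(t)=\Phi^tf_0$. For each $0<\nu\le\mu$ there is a slow orbit $g^\nu$ of level $\nu$, solving (2) for $t\ge0$, such that the following hold. All bounds are uniform in $\nu$.*

*(i) $\|e^{\nu t}(g^\nu-f)\|_{Y^\nu_\infty(\mathbb R_+)}\le C\|Q^\nu f_0-\Psi^\nu(P^\nu f_0)\|_\infty\le C\|f_0\|_\infty$.*

*(ii) If $\|f(s)\|_\infty<\varepsilon$, the slow orbit attached to $f(s)$ is $g^\nu(\cdot+s)$.*

*(iii) The map*
$$f_0\mapsto\mathcal E^\nu(f_0)=e^{\nu t}\big(\tilde N(g^\nu)-\mathbf 1_{t>0}N(f)\big)\in Z(\mathbb R)$$
*is $C^{1,\omega}$ and vanishes with its derivative at $0$. Its norm on $\{|t|\ge T\}$ is at most $CT^{-1/8}$.*

*(iv) The map $\nu\mapsto\mathcal E^\nu(f_0)\in Z(\mathbb R)$ is continuous.*

*Proof.* On $\mathbb R_+$ we seek $g^\nu=f+e^{-\nu t}u$ with $u\in Y_\infty^\nu$. Put
$$\mathcal N(f_0,u)=e^{\nu t}\big(N(f+e^{-\nu t}u)-N(f)\big)=\int_0^1DN(f+se^{-\nu t}u)\,u\,ds .$$
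By (3) and Lemma 2, this is a smooth map into $Z(\mathbb R_+)$ when $f_0$ and $u$ have norm at most $\varepsilon_0$. Its first derivative is $O(\|f_0\|_\infty+\|u\|_{Y^\nu_\infty})$, and its second derivative is bounded. Both bounds are uniform in $\nu$.

By Lemma 3(a), $g^\nu$ solves (2) and starts on $\mathcal M^\nu$ exactly when
$$u=S(t)\Big[\Psi^\nu\big(P^\nu f_0+(\mathcal G\mathcal N)(0)\big)-Q^\nu f_0\Big]+\mathcal G\mathcal N,\qquad\mathcal N=\mathcal N(f_0,u).$$
The right side is a contraction of the ball of radius $\varepsilon_0$. Its fixed point satisfies (i) and is a $C^{1,\omega}$ function of $f_0$. Since $\varepsilon\ll r$, we have $\chi(g^\nu(t))=1$ for $t\geq0$. So $g^\nu$ is the forward part of the slow orbit through $g^\nu(0)$.

For (ii), the function $e^{-\nu s}u(\cdot+s)$ has norm at most $C\varepsilon\le\varepsilon_0$ and solves the fixed-point equation for $f(s)$.

For (iii), $\mathcal E^\nu$ equals $\mathcal F^\nu(P^\nu g^\nu(0))$ on $\mathbb R_-$ and $\mathcal N(f_0,u)$ on $\mathbb R_+$. The tail bound follows from (7), and from Lemma 3(b) applied to $u$.

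For (iv), let $\nu<\nu'$ and $y=g^{\nu'}-g^\nu$. Both orbits lie in $\mathcal M^{\nu'}$, so
$$\|Q^{\nu'}y(0)\|_8\le Cr\|y(0)\|_8 .$$
Also $e^{\nu t}y\in Y_8^\nu(\mathbb R_+)$ by (i), and this function solves a linear equation with a $C\varepsilon$-small coefficient. So Lemma 3(a) gives
$$\|P^\nu y(0)\|_8\le C\varepsilon\|y(0)\|_8 .$$
The set $\{\nu\le a_j<\nu'\}$ has measure at most $C(\nu'-\nu)$. Hence
$$\|y(0)\|_8\le C\|(P^{\nu'}-P^\nu)y(0)\|_8\le C(\nu'-\nu)^{1/8}\varepsilon .$$
Thus $\nu\mapsto g^\nu(0)\in\mathcal M^\mu$ is continuous in $X_8$. Now use Proposition 4 at level $\mu$ for $t<0$, and the continuous dependence of small solutions for $t>0$. It follows that $\nu\mapsto\mathcal E^\nu$ is continuous in $Z([-T,T])$ for every $T$. The uniform tail bound proves (iv). ∎

## 6. Proof of Theorem 1

**The linearizing coordinate.** For $k$ and $j$ with $\nu:=a_j(|k|)\in(0,\mu]$, define
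$$I_j(f_0)(k)=\int_{\mathbb R}e^{-(\lambda_j(|k|)+\nu)t}P_j(k)\,\mathcal E^\nu(f_0)(t,k)\,dt .$$
The level $\nu$ thus varies with $k$. Put
$$\mathcal K(f_0)=P^\mu f_0-\sum_j\mathbf 1_{a_j<\mu}\,I_j(f_0).$$

The exponential has modulus one. By (H4), every $F\in Z(\mathbb R)$ satisfies
$$\int_{\mathbb R}\|P_j(k)F(t,k)\|_H\,dt\le C|k|\sum_i[F]'_i(k)\le C\|F\|_Z .$$
So $f_0\mapsto I_j(f_0)(k)$ is $C^{1,\omega}$, uniformly in $k$.

By Proposition 5(iii) and (iv), the integral without the factor $P_j(k)$ is continuous in $k\neq0$. So $I_j(f_0)$ is measurable, and it is continuous wherever $P_j$ is. Moreover $\|I_j(f_0)(k)\|_H\le C(|k|T+T^{-1/8})$ for every $T\ge1$. Hence $I_j(f_0)(k)\to0$ as $k\to0$.

The sum over $j$ preserves reality. Indeed, $\sum_{j:a_j=\nu}e^{-t\lambda_j}P_j$ is $e^{-tL_k}$ applied to the Riesz projection of $e^{L_k}$ for $|z|=e^{-\nu}$.

Therefore $\mathcal K$ is a $C^{1,\omega}$ map into $E$, with $\mathcal K(0)=0$ and $D\mathcal K(0)=P^\mu$.

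By Proposition 5(ii) and a change of variables,
$$I_j(f(s))=e^{s\lambda_j}\Big(I_j(f_0)+\int_0^se^{-t\lambda_j}P_jN(f(t))\,dt\Big).$$
Duhamel's formula is the same identity with $P_jf(s)$ and $P_jf_0$ in place of $I_j(f(s))$ and $I_j(f_0)$. Subtracting gives, for small $f_0$,
$$\mathcal K(\Phi^sf_0)=e^{sL}\mathcal K(f_0)\qquad(s\ge0).\tag{9}$$

**(a)** Let $G(\xi)=\xi+\Psi^\mu(\xi)$ for $\xi\in E$. The map $\mathcal K\circ G$ has derivative $I$ at $0$. On a small ball $B$ put
$$\mathcal W=G\circ(\mathcal K\circ G)^{-1}.$$
Then $\mathcal W$ is $C^{1,\omega}$, and $\mathcal M$ is the graph of $\Psi^\mu$ over an open subset of $E$. This gives the embedding and smoothness assertions.

For $\xi\in B$, the point $\Phi^t\mathcal W(\xi)$ lies on $\mathcal M^\mu$ and has norm $O(\|\xi\|_\infty)$. By (9), its image under $\mathcal K$ is $e^{tL}\xi\in B$. So it equals $\mathcal W(e^{tL}\xi)$.

**(b)** The map $A=P^\mu R\,\Pi\mathcal W$ has derivative $I$ at $0$. Every ball of $E$ about $0$ is forward invariant, so we may shrink $B$ until $A$ is a diffeomorphism onto an open set. Put $\mathcal C=\mathcal W\circ A^{-1}$.

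**(c)** Suppose two small solutions differ by $O(e^{-\mu t})$, and let $\zeta\in E$ be the difference of their initial values of $\mathcal K$. By (9), $e^{\mu t}e^{tL}\zeta$ is bounded for $t\ge0$. Since $a_j<\mu$ on every component of $E$, this forces $\zeta=0$.

Take $U$ small. By Proposition 5(i) and this observation, $\mathcal K(g^\mu(0))=\mathcal K(f_0)$. So $g^\mu(t)=\mathcal W(e^{tL}\mathcal K(f_0))$. The same observation gives uniqueness. The map $f_0\mapsto Q^\mu f_0-\Psi^\mu(P^\mu f_0)$ is Lipschitz and vanishes on $\mathcal M$. Thus Proposition 5(i) gives the stated estimate.

For optimality we may decrease $\mu'$ until it is an admissible value of $\mu$. Let $\mathcal W'$ and $\mathcal K'$ be the corresponding maps. Take $f_0=\mathcal W'(\zeta)$, with $\zeta\ne0$ small and $P^\mu\zeta=0$. If some $\xi\in B$ gave the rate $\mu'$, then $\xi=\mathcal K(f_0)=o(\|\zeta\|_\infty)$. Uniqueness at level $\mu'$ would give $\zeta=\mathcal K'(\mathcal W(\xi))=o(\|\zeta\|_\infty)$, a contradiction. ∎

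## 7. Proof of Theorem 2

Here $L_ku=-(1+ik\cdot v)u+\rho[u]\phi$. Fix $\kappa<k_0<k_c$ and $\mu<\sigma<-\lambda(k_0)$. We use the following linear facts, valid for all $d\ge1$, from [K, Propositions 6.1, 6.3, 6.7, 6.12 and Lemma 6.17].

- The radial function $\lambda$ is smooth, $\lambda'<0$ on $(0,k_c)$, and $\lambda(s)=-s^2+O(s^4)$. It satisfies
$$\rho[e(k)]=\int_0^\infty e^{-(1+\lambda(k))s-|k|^2s^2/2}\,ds=1.\tag{10}$$
- Put $\ell_k(u)=\int u\,(1+\lambda(k)+ik\cdot v)^{-1}dv$. The eigenprojection is $P_1(k)u=\ell_k(u)e(k)/\ell_k(e(k))$. It is norm-continuous on $|k|\le k_0$, and $\|P_1(k)u\|_H\le C|k|\|u\|_H$ if $\rho[u]=0$.
- $\|e^{tL_k}(I-P_1(k))\|\le Ce^{-\sigma t}$ for $|k|\le k_0$, and $\|e^{tL_k}\|\le Ce^{-\sigma t}$ for $|k|\ge k_0$.

**(i)** The Dyson series gives (H1). The facts above give (H2), and also (H4) with $R(k)c=c\,e(k)$. The binomial series gives (H3), with $\Gamma_n$ the symmetrization of
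$$(2\pi)^{-d(n-1)/2}\binom{\alpha}{n-1}\rho[u_1]\cdots\rho[u_{n-1}]\,(\rho[u_n]\phi-u_n).$$
The closed equation is the continuity equation combined with Theorem 1(b).

**(ii)** Let $\xi\in B\cap\Xi$ and $f=\mathcal W(\xi)$. Since $f\in\mathcal M^\mu$, the function $\mathcal E^\mu(f)$ vanishes for $t>0$ and equals $\mathcal F:=\mathcal F^\mu(P^\mu f)$ for $t<0$. Thus
$$f(k)=\mathbf 1_{|k|<\kappa}\big(\xi(k)e(k)+I_1(f)(k)\big)+\int_{-\infty}^0e^{-t(L_k+\mu)}Q^\mu(k)\mathcal F(t,k)\,dt .$$
By (7) and Lemma 1, the integral converges uniformly in $k$. So both terms vanish at infinity and are continuous up to the sphere $|k|=\kappa$ from either side.

On crossing the sphere outward, the first term jumps by $-I_1(f)(k)$, because $\xi$ vanishes there. The second jumps by $\int_{-\infty}^0P_1(k)\mathcal F(t,k)\,dt=I_1(f)(k)$. The jumps cancel, so $f\in C_0$.

Following [K], project $C_0(\mathbb R^d)$ onto $\Xi$ by
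$$(\mathscr R\varrho)(k)=\mathbf 1_{|k|\le\kappa}\Big(\varrho(k)-\frac{|k|}\kappa\,\varrho\big(\kappa k/|k|\big)\Big).$$
The map $\mathscr R\rho\,\mathcal W:B\cap\Xi\to\Xi$ has derivative $I$ at $0$. After shrinking $B$, it is a diffeomorphism onto an open set. The images of $\mathcal W$ and $\rho\circ\mathcal W$ are therefore $C^1$ graphs over that set.

**(iii)** Let $f(t)$ be the slow orbit through $\mathcal W(\xi)$, and let $\varrho=\rho[\check f]$. Along characteristics,
$$\frac{d}{dt}\check f=b\,(\varrho\phi-\check f),\qquad b=1+\chi(f)\big((1+\varrho)^\alpha-1\big).$$
Here $b=1$ before the switching time, and $|b-1|\le Cr$ afterwards. We choose $r$ so small that $b\ge(1+\mu)/2>\mu$.

By (8), $\|\varrho(t)\|_{L^2\cap L^\infty}\le Ce^{\mu|t|}\|\xi\|_\infty$ for $t\le0$. For very negative $t$ we have $f(t)\in E$. Since $|e(k,v)|\le C\phi(v)$ on the band, at those times
$$\|\check f(t,\cdot,v)\|_{L^2\cap L^\infty}\le Ce^{\mu|t|}\|\xi\|_\infty\phi(v).$$
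Variation of constants from $t=-\infty$ therefore gives
$$\|\check f(0,\cdot,v)\|_{L^2\cap L^\infty}\le C\|\xi\|_\infty\phi(v)\int_{-\infty}^0e^{-(1-\mu)|t|/2}\,dt .$$
This proves the bound, and positivity follows for small $B$.

Put $g=\check f/\phi$ and $\psi(y)=(1+y)\log(1+y)-y$. The relative entropy $\iint\psi(g)\phi\,dv\,dx$ is finite. For $t\ge0$, the function $g(t,x+tv,v)$ is Lipschitz in $t$ with values in $L^2(\phi\,dv\,dx)$. The chain rule and $\int(g-\varrho)\phi\,dv=0$ give
$$\frac d{dt}\iint\psi(g)\phi=-\iint(1+\varrho)^\alpha(g-\varrho)\big(\psi'(g)-\psi'(\varrho)\big)\phi\le0 .\qquad∎$$

## 8. Proof of Theorem 3

Suppose such a $\mathcal W$ exists. Fix a small $\beta>0$, put $\epsilon=\beta/\log T$, and let $T\to\infty$. Constants below are independent of $\beta$ and $T$. We work on $J=[0,T]$.

Choose even functions $\zeta,\eta\in\Xi$ with values in $[0,1]$, such that $\zeta=1$ on $|k|\le\kappa/2$ and $\eta=1$ on $|k|\le\kappa-1/T$. Put
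$$f(t)=\mathcal W(\epsilon e^{t\lambda}\zeta),\qquad h(t)=D\mathcal W(\epsilon e^{t\lambda}\zeta)\big[e^{(t-T)(\lambda+\mu)}\eta\big].$$
Let $f_1$ and $h_1$ be the same expressions with $\mathcal W$ replaced by $D\mathcal W(0)$. Differentiating Duhamel's formula gives $h'=(L+\mu+DN(f))h$. Since $\lambda+\mu\ge0$ on the band, continuity of $D\mathcal W$ at $0$ gives
$$\|f(0)-f_1(0)\|_\infty=o(\epsilon),\qquad\sup_{0\le t\le T}\|h(t)-h_1(t)\|_\infty=o(1).\tag{11}$$

*Upper bound.* By Lemmas 1 and 2, Duhamel's map is a contraction on a ball of radius $C\epsilon$ in $Y^0_\infty$, with constant $C\epsilon\log T=C\beta$. Its fixed point equals $f$ by Gronwall's inequality. So
$$\|f-f_1\|_{Y^0_\infty}\le(C\beta+o(1))\epsilon,\qquad\|DN(f)\|_{Y^\mu_\infty\to Z}\le C\beta .$$
By Duhamel's formula, $h$ belongs to $Y^\mu_\infty$ and satisfies (5) with $\nu=\mu$. With (11), this gives $\|h-h_1\|_{Y^\mu_\infty}\le C\beta+o(1)$. Hence, by Lemma 2,
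$$\|DN(f)h-2N_2(f_1,h_1)\|_Z\le C\beta^2+o(1).$$
Both $Q^\mu h(0)$ and $Q^\mu h(T)$ are $o(1)$ by (11). Therefore
$$\big\|\big(\mathcal G[2N_2(f_1,h_1)]\big)(T)\big\|_\infty\le C\beta^2+o(1).\tag{12}$$

*Lower bound.* The function of $k$ in (12) is continuous for $k\ge\kappa$. Evaluate it at $k=\kappa$ and apply the left eigenfunctional $\ell_\kappa$. The result is
$$\frac{\alpha\epsilon}{\sqrt{2\pi}}\int_0^\kappa\vartheta(q)\,\zeta(q)\,\eta(\kappa-q)\int_0^Te^{t\lambda(q)}e^{-(T-t)(\lambda(\kappa-q)+\mu)}\,dt\,dq,\tag{13}$$
where $\vartheta(q)=2-\ell_\kappa(e(q))-\ell_\kappa(e(\kappa-q))$.

Writing both denominators as Laplace integrals gives
$$\ell_\kappa(e(q))=\int_0^\infty\!\!\int_0^\infty e^{-(1+\lambda(\kappa))s-(1+\lambda(q))s'-(s\kappa+s'q)^2/2}\,ds\,ds'.$$
Without the cross term $e^{-ss'\kappa q}$, this integral equals $1$ by (10). So it equals $1$ for $q=0$ and is less than $1$ for $q>0$. Thus the continuous function $\vartheta$ has a positive minimum on $[0,\kappa]$, and the integrand in (13) is nonnegative.

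For $1/T\le q\le T^{-1/2}$ we have $e^{t\lambda(q)}\ge c$ and $\lambda(\kappa-q)+\mu\le Cq$. The time integral is then at least $c/q$. So (13) has modulus at least $c|\alpha|\epsilon\log T=c|\alpha|\beta$. For small $\beta$ this contradicts (12). ∎

## 9. Proof of Theorem 4

Here $L_k=\mathcal L-ik\cdot v$ and $\Pi u=\int(1,v,|v|^2)\sqrt\phi\,u\,dv$. We use the following classical facts; see [EP] and [G, Theorems 1–3].

- The operator $\mathcal L=-\mathfrak n(v)+K$ is self-adjoint and nonpositive on $L^2$. Here $\mathfrak n\asymp1+|v|$ and $K$ is compact. There is a spectral gap, and the kernel is spanned by $(1,v,|v|^2)\sqrt\phi$.
- There are $k_0,\sigma>0$ such that, for $0<|k|\le k_0$,
$$e^{tL_k}=\sum_{j}e^{t\lambda_j(|k|)}P_j(k)+O(e^{-\sigma t}).$$
For $|k|>k_0$, $e^{tL_k}=O(e^{-\sigma t})$. The $P_j(k)$ are four measurable, uniformly bounded, mutually annihilating eigenprojections that commute with the semigroup.
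- Their sum is the Riesz projection for the eigenvalues near $0$. As $k\to0$, it tends in norm to the orthogonal projection onto $\ker\mathcal L$.
- The $\lambda_j$ are smooth, and $\lambda_j(s)=ic_js-b_js^2+O(s^3)$ with $c_j\in\mathbb R$ and $b_j>0$.

We may decrease $k_0$ if we also decrease $\sigma$. Put $H_\pm=L^2(\mathfrak n^{\pm1}dv)$.

*(H1).* Continuity follows from the Dyson series. The estimate follows from
$$\tfrac12\tfrac d{dt}\|u\|_H^2+\|u\|_{H_+}^2\le\|K\|\,\|u\|_H^2+\|F\|_{H_-}\|u\|_{H_+}.$$

*(H2).* Only the bound from $H_-$ to $H_+$ remains to be shown. Let $A=\lambda_j+\mathfrak n+ik\cdot v$, so that $|A|\ge\mathfrak n/2$ for small $k$. The eigenvalue equations $AP_j=KP_j$ and $P_jA=P_jK$ give $P_j=A^{-1}KP_jKA^{-1}$. This is uniformly bounded from $H_-$ to $H_+$.

*(H3).* Only $\Gamma_2$ is nonzero. Up to a constant, it is the symmetrization of
$$\int_{\mathbb R^3\times\mathbb S^2}|v-v_*|\sqrt{\phi(v_*)}\,\big(u_1(v')u_2(v_*')-u_1(v)u_2(v_*)\big).$$
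Pair this with $g\in H_+$. Cauchy–Schwarz and the collisional change of variables bound the pairing by
$$C\|g\|_{H_+}\Big(\iint|v-v_*|\,|u_1(v)|^2|u_2(v_*)|^2\,dv\,dv_*\Big)^{1/2}.$$
Since $|v-v_*|\le C(\mathfrak n(v)+\mathfrak n(v_*))$, this gives (H3).

*(H4).* The conservation laws give $\Pi\Gamma_2=0$. The spectral gap and the boundedness of $K$ make $-\mathcal L$ coercive on $H_+\cap\ker\Pi$. By Lax–Milgram, any $F\in H_-$ with $\Pi F=0$ equals $\mathcal Lg$ for some $g$ with $\|g\|_{H_+}\le C\|F\|_{H_-}$. Then
$$P_jF=P_j(L_k+ik\cdot v)g=\lambda_jP_jg+iP_j\big((k\cdot v)g\big).$$
Multiplication by $v$ is bounded from $H_+$ to $H_-$, so $\|P_jF\|_H\le C|k|\|F\|_{H_-}$.

Finally, for small $k$ the map $\Pi$ sends the range of $\sum_jP_j(k)$ isomorphically onto $\mathbb C^5$, with uniformly bounded inverse. Take $R(k)$ to be this inverse. Theorem 1 now applies. ∎

In particular, on $\mathcal M$ the five macroscopic fields $\mathsf u=\Pi f$ satisfy the exact closed system
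$$\partial_t\mathsf u=-ik\cdot\Pi\big(v\,\mathcal C(P^\mu R\,\mathsf u)\big).$$
The fields of every small Boltzmann solution approach a solution of this system exponentially fast.
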